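\documentclass[reprint,amsmath,amssymb,aps,floatfix]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\begin{document}

\title{Universal Time-bin Quantum Circuits with Sublinear Depth and Optimal Control Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ultrafast time-bin encoding implements any $N$-mode linear optical unitary with $N$ cascaded Kerr elements and $O(N^2)$ control pulses. Every element attenuates every photon. We prove that $O(\sqrt{N\log N})$ elements suffice, still with $O(N^2)$ control pulses, if the signal can spread into empty time bins and the birefringent delays are unequal. The circuit is exact and needs no postselection, and one set of delays serves all unitaries. More generally, $O(D)$ elements acting on $O(N^2/D)$ time bins are universal for every $D$ between $\sqrt{N\log N}$ and $N$, and this tradeoff is optimal up to a constant factor. The logarithm can be replaced by any fixed iterated logarithm. The same bounds hold for beam splitter networks, where they give sublinear depth at the optimal order of size. The result is theoretical and asymptotic.
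\end{abstract}

\maketitle

Loss limits the size of a photonic quantum processor. A linear optical circuit cannot restore the quantum states that it carries, so each component on the path of a photon reduces its chance of survival, and a multi-photon experiment pays this price once per photon. The number of components in series, or depth, is therefore a central measure of an architecture. A second measure is the number of programmable settings, which must grow as $N^2$ if all transformations of $N$ modes are to be reached. A circuit confined to $N$ modes holds only $O(N)$ settings per layer, and so needs a depth of order $N$. Here we show that empty time bins reduce the depth almost to $\sqrt N$, with no increase in the order of the number of settings.

The standard universal meshes have depth $O(N)$ and $O(N^2)$ couplers~\cite{reck,clements}. Time-multiplexed and hybrid designs reuse hardware, but a photon still makes of order $N$ passes through it~\cite{motes,qi,su,lammers}. Bouchard \emph{et al.}~\cite{bouchard} introduced ultrafast time-bin encoding (UTBE), in which a universal circuit is a single beam line of $N$ elements, each made of an optically driven Kerr gate and a birefringent crystal. They programmed circuits of up to 8 modes and operated a passive circuit of 36 modes. Each programmable element lost about 1~dB, a figure limited by fiber coupling. Unequal delays have been used to obtain long-range connectivity in shallow time-bin circuits~\cite{madsen}, but those circuits are not universal.

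Smaller depths follow from work on qubit circuits, if one assigns an optical mode to each basis state~\cite{cerf}; see Table~\ref{tab}. Amplitude amplification, as used by Rosenthal~\cite{rosenthal}, gives depth $O(\sqrt N\log N)$, but needs about $N^{5/2}$ couplers. The recent solution of the unitary synthesis problem~\cite{openai}, as sharpened by Berry \emph{et al.}~\cite{berryq}, uses $O(n^2\log n)$ qubits for $N=2^n$. It gives polylogarithmic depth on a superpolynomial number of modes. The shallow circuits of Refs.~\cite{nehoran,yuanexact}, the second of which attains the optimal depth--ancilla tradeoff for qubits, use $\mathrm{poly}(N)$ qubits and would need exponentially many modes. To our knowledge, no passive architecture has combined sublinear depth with $O(N^2)$ couplers.

This work gives such an architecture and determines the optimal tradeoff between depth and number of modes over the whole range that it covers. We factor the target exactly into gates that are all close to the identity, and then show that such a gate can be applied exactly in logarithmic depth. Several ingredients have precedents in work on the $T$ count of approximate qubit circuits. These are the flattening and dilation of matrix blocks~\cite{yuanflat}, the use of products of block-sparse factors~\cite{liu}, recursion on the blocks~\cite{berryt}, and costs governed by a Frobenius distance~\cite{fang}. What we add is an exact factorization with a worst-case bound on every factor, and a way of applying the factors that loses no logarithm in the total size.

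\begin{table*}[t]
\caption{\textbf{Universal passive circuits on $N$ modes}. The second and third rows are our transcriptions of qubit algorithms into optics. A tilde hides logarithmic factors. Exact universality requires $\Omega(N^2)$ programmable couplers.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lllll}
Architecture & Depth & Modes & Couplers & Exact\\ \hline
Meshes and UTBE~\cite{reck,clements,bouchard} & $O(N)$ & $O(N)$ & $O(N^2)$ & yes\\
Amplitude amplification~\cite{rosenthal} & $O(\sqrt N\log N)$ & $O(N^2)$ & $\widetilde O(N^{5/2})$ & yes\\
Recursive synthesis~\cite{openai,berryq} & $\mathrm{polylog}\,N$ & $N^{O(\log N\log\log N)}$ & $N^{O(\log N\log\log N)}$ & no\\
This work & $O(\sqrt{N\log N})$ & $O(N^{3/2}/\sqrt{\log N})$ & $O(N^2)$ & yes\\
\end{tabular}
\end{ruledtabular}
\end{table*}

We label modes by a polarization, $H$ or $V$, and an integer time bin $t$. One element consists of a Kerr gate followed by a crystal,
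\begin{align}
\mathcal U&=B_\delta\sum_t g_t\otimes|t\rangle\langle t|,\\
B_\delta&=|H\rangle\langle H|\otimes I+|V\rangle\langle V|\otimes\sum_t|t+\delta\rangle\langle t|.
\end{align}
The control pulses set $g_t\in\mathrm U(2)$ inside a window of $M$ bins, and $g_t=I$ outside it. The integer delay $\delta$ is fixed by the hardware. A negative delay corresponds to a crystal turned by $90^\circ$, with time measured in the frame of $H$. Reference~\cite{bouchard} uses a two-parameter family of matrices $g_t$, and three gates from that family give any matrix in $\mathrm U(2)$. A cascade \emph{implements} $U\in\mathrm U(N)$ if its transfer matrix acts as $U$ on the $N$ signal modes. No light then leaks into the other modes, and the cascade acts correctly on states of any photon number.

The original design has one-bin delays throughout, and that choice forces linear depth in a window of any size. Indeed, the signal occupies $N/2$ bins, so exchanging the first and last of them requires two paths whose delays differ by $N-2$. We therefore let $\delta$ vary along the cascade. Below, $\log$ is the base-two logarithm and $\log^{(r)}$ is its $r$-fold iterate.

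\medskip
\noindent\textbf{Theorem.} \emph{Fix $r\ge1$. For all sufficiently large $N$ and every $\Delta$ with}
\begin{equation}
\sqrt{N\log^{(r)}N}\le\Delta\le N,
\end{equation}
\emph{there is a cascade of $D=O(\Delta)$ elements with a window of $M=O(N^2/\Delta)$ bins that implements every $U\in\mathrm U(N)$. Its delays do not depend on $U$, and the implied constants depend only on $r$. Conversely, a cascade that implements every $U\in\mathrm U(N)$ has $DM\ge N^2/4$.}
\medskip

The construction thus uses $O(N^2)$ control pulses, and its depth is within a constant factor of the smallest possible for its window. We describe it in three steps. Complete proofs are in the Supplemental Material below.

We begin by abstracting the hardware. A \emph{layout} of width $w$ acts on lines $0,\dots,w-1$. Each of its layers has a fixed stride $\delta$ and a fixed set of disjoint pairs $\{t,t+\delta\}$. The layer applies programmable $2\times2$ unitaries to these pairs and programmable phases to the other lines. A layout \emph{realizes} a unitary if some setting applies it to a fixed set of signal lines. Three elements simulate one layer, with $M=w$. A layout is also an ordinary beam splitter network, so our bounds apply to spatial encodings with long-range connections.

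Two known layouts will be used. A Clements mesh realizes all of $\mathrm U(n)$ with stride 1, width $n$ and depth $n+1$~\cite{clements}. A Bene\v s network realizes every permutation of $2^m$ lines in $2m-1$ layers, with strides $2^{m-1},\dots,2,1,2,\dots,2^{m-1}$~\cite{benes}.

The next step is the factorization. Take two registers $A$ and $B$ of $N$ lines, and let $Z=(-I_A)\oplus I_B$. We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms.

\medskip
\noindent\textbf{Lemma 1.} \emph{Let $N=Tk$ with integers $T\ge1$ and $k\ge2$, and let $U\in\mathrm U(N)$. One can partition each register into $T$ blocks of $k$ lines, and find gates $G_{JK}\in\mathrm U(2k)$ acting on block $K$ of $A$ and block $J$ of $B$, such that}
\begin{equation}
\|G_{JK}-I\|_F^2\le 64k^2/N+32\ln N
\label{eq:small}
\end{equation}
\emph{for all $1\le J,K\le T$, and such that the circuit $S$ that applies $G_{JK}$ at step $J+T-K$ satisfies}
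\begin{equation}
S^\dagger ZS=\begin{pmatrix}0&U^\dagger\\U&0\end{pmatrix}.
\label{eq:refl}
\end{equation}
\medskip

The circuit $S$ has $2T-1$ steps, and the gates in one step act on disjoint lines. Its form is the classical Schur parametrization of a contraction~\cite{constantinescu}. The point of the lemma is Eq.~(\ref{eq:small}). Weak couplings are known to be typical in meshes for Haar-random targets~\cite{russell}, whereas this bound holds for every target and every gate. It is obtained by choosing the partition of $A$ at random.

The last step turns weak coupling into small depth. Spreading each input over $s$ copies lets $s$ couplings act in parallel, but it divides their amplitudes by $s$. This is harmless if the required couplings are already of size $1/s$. We handle the lines in groups of $\ell$, so that the time spent on spreading and routing is matched by useful work inside each group.

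\medskip
\noindent\textbf{Lemma 2.} \emph{Let $\ell$ and $s$ be powers of two with $s\le2^\ell$. Suppose that a layout of depth $d_0$ and width $w_0$ realizes all of $\mathrm U(2\ell)$. Then one layout, of depth $O(d_0+\log(sw_0))$ and width $O(s^2w_0)$, realizes every $G\in\mathrm U(s\ell)$ with $\|G-I\|_F^2\le96\ell$.}
\medskip

To combine the lemmas, let $N$, $k$ and $\ell$ be powers of two with
\begin{equation}
2\le\log N\le\ell\le k\le\sqrt{N\ell}.
\label{eq:range}
\end{equation}
The right side of Eq.~(\ref{eq:small}) is then at most $96\ell$, and $s=2k/\ell\le N\le2^\ell$. Hence Lemma~2 applies to every $G_{JK}$. Place $T$ copies of its layout side by side. Before each step of $S$, a Bene\v s network brings one block of $A$ and one block of $B$ to each copy, and idle copies are set to the identity. We run $S$, then $Z$, then the mirror image $S^\dagger$. By Eq.~(\ref{eq:refl}), an input $x$ in $A$ emerges as $Ux$ in $B$, and a final permutation returns it to the signal lines. Provided that $w_0=O(\ell^2)$, each routing stage has depth $O(\log N)$, and we obtain
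\begin{equation}
D=O\!\Big(\frac Nk\,(d_0+\log N)\Big),\qquad M=O\!\Big(\frac{Nk\,w_0}{\ell^2}\Big).
\label{eq:round}
\end{equation}

Now choose $\ell$ with $\log N\le\ell<2\log N$ and use a Clements mesh, so that $d_0=2\ell+1$ and $w_0=2\ell$. Then $D=O(N\ell/k)$ and $M=O(Nk/\ell)$. As $k$ runs over the range in Eq.~(\ref{eq:range}), the quantity $N\ell/k$ covers the interval from $\sqrt{N\ell}$ to $N$ to within a factor of two. This proves the case $r=1$. Larger $r$ follow by using the resulting layout in place of the Clements mesh.

The theorem also shortens circuits with few occupied inputs, such as boson samplers. For $n$ occupied inputs and $m$ outputs, Aaronson and Arkhipov obtained depth $O(n\log m)$ with $O(mn)$ couplers~\cite{aa}. With vacuum ancillas, our construction gives a beam splitter network of depth $O(\sqrt{n\log n}\,\log(2m/n))$ with $O(mn)$ couplers.

If every element has a mode-independent transmission $\eta$, the signal transfer matrix is exactly $\eta^{D/2}U$. The loss in decibels then grows as $O(\sqrt{N\log N})$ instead of linearly in $N$. This conclusion has limits. Our constants are large, since Lemma~2 alone uses 129 passes, and we claim no advantage at the sizes reached in present experiments. The delays extend up to the window length, so the gain applies when insertion loss dominates propagation loss. The passive phase stability observed in Ref.~\cite{bouchard} would also have to be established for these longer delays. We report no experiment or simulation, and we leave open whether $O(N^2)$ couplers allow a depth of $O(\sqrt N)$ or less.

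In conclusion, linear depth is not a requirement for universal linear optics, even when the number of settings is held at its minimal order. Empty time bins can be exchanged for lossy elements at the best possible rate, $DM=\Theta(N^2)$, down to a depth within any fixed iterated logarithm of $\sqrt N$. The exchange uses only Kerr gates and birefringent delays in a single spatial mode.

\onecolumngrid
\section*{Supplemental Material}

\noindent\textbf{From layouts to elements.}
Store line $t$ in the mode $(H,t)$ and leave the $V$ modes empty. Consider a layer of stride $\delta$. The first element exchanges $H$ and $V$ in the earlier bin $t$ of every pair, and has delay $\delta$. The two amplitudes of the pair now occupy the two polarizations of bin $t+\delta$. The second element applies the required $2\times2$ unitary in that bin, applies the required phases in the unpaired bins, and has delay $-\delta$. The third element undoes the exchanges and has no delay. All of this takes place in bins $0,\dots,w-1$.

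If the signal is supplied in both polarizations of $N/2$ bins, a delay of $N/2$ followed by an exchange gate converts it to $N$ lines. The inverse operation converts it back.

The Kerr matrices of Ref.~\cite{bouchard} are
\[
m(\theta,\phi)=\begin{pmatrix}e^{i\phi}\cos\theta&-\sin\theta\\e^{i\phi}\sin\theta&\cos\theta\end{pmatrix}.
\]
Every matrix in $\mathrm U(2)$ has the form $\mathrm{diag}(e^{i\mu},e^{i\nu})\,m(\theta,\phi)$, and $\mathrm{diag}(e^{i\mu},e^{i\nu})=m(\pi/2,\nu)\,m(-\pi/2,\mu)$. Restricting to these matrices therefore costs at most a factor of three.

\medskip
\noindent\textbf{Proof of Lemma 1.}
In $\mathbb C^{2N}=A\oplus B$, define four $2N\times N$ matrices with orthonormal columns,
\[
u=\begin{pmatrix}I\\0\end{pmatrix},\qquad
v=\frac1{\sqrt2}\begin{pmatrix}U^\dagger\\I\end{pmatrix},\qquad
\bar u=\frac1{\sqrt2}\begin{pmatrix}I\\-U\end{pmatrix},\qquad
\bar v=\begin{pmatrix}0\\I\end{pmatrix}.
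\]
The bars are labels and do not denote conjugation. Direct multiplication gives
\begin{equation}
\bar u^\dagger u=\bar v^\dagger v=I/\sqrt2,\qquad \bar u^\dagger v=\bar v^\dagger u=0.
\label{eq:dual}
\end{equation}
In particular, the $2N$ columns of $u$ and $v$ are linearly independent. Split the lines of $B$ into consecutive blocks, and for now fix any ordered partition of the lines of $A$. Write $u_K,\bar u_K$ for the columns indexed by block $K$ of $A$, and $v_J,\bar v_J$ for the columns indexed by block $J$ of $B$.

\emph{The circuit.} For $0\le J,K\le T$, let $\mathcal L_{J,K}$ be the span of the columns of $v_1,\dots,v_J,u_1,\dots,u_K$. With $\ominus$ denoting the relative orthogonal complement, define the $k$-dimensional spaces
\[
\mathcal A_{J,K}=\mathcal L_{J,K}\ominus\mathcal L_{J,K-1}\quad(K\ge1),\qquad
\mathcal B_{J,K}=\mathcal L_{J,K}\ominus\mathcal L_{J-1,K}\quad(J\ge1).
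\]
Then $\mathcal A_{0,K}$ is coordinate block $K$ of $A$, $\mathcal B_{J,T}$ is coordinate block $J$ of $B$, and $\mathcal B_{J,0}$ is the span of $v_J$. For $J,K\ge1$ we have two orthogonal decompositions,
\begin{equation}
\mathcal L_{J,K}\ominus\mathcal L_{J-1,K-1}=\mathcal A_{J-1,K}\oplus\mathcal B_{J,K}=\mathcal A_{J,K}\oplus\mathcal B_{J,K-1}.
\label{eq:cell}
\end{equation}
The gate $G_{JK}$ will change basis from the first decomposition to the second.

Suppose that orthonormal bases $a$ of $\mathcal A_{J-1,K}$ and $b$ of $\mathcal B_{J,K}$ have been chosen, written as $2N\times k$ matrices. By the polar decomposition, $\mathcal B_{J,K-1}$ has an orthonormal basis $b'$ for which $b'^\dagger b$ is positive semidefinite. Put $\Gamma=b'^\dagger a$. Equation~(\ref{eq:cell}) gives $\Gamma\Gamma^\dagger+(b'^\dagger b)^2=I$, so $b'^\dagger b=\sqrt{I-\Gamma\Gamma^\dagger}$. Define the unitary
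\[
G_{JK}=\begin{pmatrix}\sqrt{I-\Gamma^\dagger\Gamma}&-\Gamma^\dagger\\ \Gamma&\sqrt{I-\Gamma\Gamma^\dagger}\end{pmatrix}.
\]
The second block column of $(a\ \ b)G_{JK}^\dagger$ is $b'$. Its first block column, $a'=a\sqrt{I-\Gamma^\dagger\Gamma}-b\Gamma$, is therefore an orthonormal basis of $\mathcal A_{J,K}$. For any input $\psi\in\mathbb C^{2N}$, the gate maps $(a^\dagger\psi,b^\dagger\psi)$ to $(a'^\dagger\psi,b'^\dagger\psi)$.

The bases $a$ and $b$ are either the initial coordinate bases or outputs of the gates $(J-1,K)$ and $(J,K+1)$, which act one step earlier. The definition is thus consistent with the stated schedule. At the end, block $J$ of $B$ holds the coordinates of $\psi$ in an orthonormal basis of the span of $v_J$. If $\Pi_B$ projects onto $B$, this says that $S^\dagger\Pi_BS=vv^\dagger$. Hence $S^\dagger ZS=2vv^\dagger-I$, which is Eq.~(\ref{eq:refl}).

\emph{Two bounds on a gate.} If $\gamma_1,\dots,\gamma_k$ are the singular values of $\Gamma$, then
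\begin{equation}
\|G_{JK}-I\|_F^2=4k-2\,\mathrm{Re}\,\mathrm{Tr}\,G_{JK}=4\sum_i\Big(1-\sqrt{1-\gamma_i^2}\Big)\le4\|\Gamma\|_F^2.
\label{eq:gamma}
\end{equation}
Let $P$ project onto $\mathcal L_{J-1,K-1}^\perp$. Then $Pu_K=a\Lambda_1$ and $Pv_J=b'\Lambda_2$ for some $k\times k$ matrices $\Lambda_1,\Lambda_2$. Equation~(\ref{eq:dual}) shows that $P\bar u_K=\bar u_K$, and therefore $\bar u_K^\dagger Pu_K=I/\sqrt2$. All singular values of $\Lambda_1$ are thus at least $1/\sqrt2$. Using $\bar v_J$ gives the same bound for $\Lambda_2$. Since $v_J^\dagger Pu_K=\Lambda_2^\dagger\Gamma\Lambda_1$, we obtain
\begin{equation}
\|\Gamma\|_F^2\le4\sum_{q\in\text{block }K}c_q,\qquad c_q=\|v_J^\dagger Pu\,e_q\|^2,
\label{eq:fwd}
\end{equation}
where $e_q$ is the $q$th unit vector of $\mathbb C^N$.

Next let $\bar P$ project onto $\mathcal L_{J,K}$. By Eq.~(\ref{eq:dual}), $\bar u_K$ is orthogonal to $\mathcal L_{J,K-1}$ and $\bar v_J$ is orthogonal to $\mathcal L_{J-1,K}$. Hence $\bar P\bar u_K=a'\Lambda_3$ and $\bar P\bar v_J=b\Lambda_4$. Because $u_K^\dagger\bar P\bar u_K=v_J^\dagger\bar P\bar v_J=I/\sqrt2$, the singular values of $\Lambda_3$ and $\Lambda_4$ are at least $1/\sqrt2$. Since $b^\dagger a'=-\Gamma$, we have $\bar v_J^\dagger\bar P\bar u_K=-\Lambda_4^\dagger\Gamma\Lambda_3$, and so
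\begin{equation}
\|\Gamma\|_F^2\le4\sum_{q\in\text{block }K}\bar c_q,\qquad \bar c_q=\|\bar v_J^\dagger\bar P\bar u\,e_q\|^2.
\label{eq:bwd}
\end{equation}
Both $v_J^\dagger Pu$ and $\bar v_J^\dagger\bar P\bar u$ are $k\times N$ matrices of operator norm at most one. Each of the two families of weights therefore lies in $[0,1]$ and has total at most $k$.

\emph{The random partition.} Choose the ordered partition of $A$ uniformly at random, and fix $J$ and $K$.

If $K\le T/2$, condition on the union of the first $K-1$ blocks. This fixes $P$ and all the $c_q$, and block $K$ is a uniform $k$-subset of the remaining lines. If $K>T/2$, condition instead on the union of the first $K$ blocks. This fixes $\bar P$ and all the $\bar c_q$, and block $K$ is a uniform $k$-subset of that union.

In either case, the sum $X$ in Eq.~(\ref{eq:fwd}) or Eq.~(\ref{eq:bwd}) is a sum of $k$ samples drawn without replacement from at least $N/2$ weights. These weights lie in $[0,1]$ and have mean at most $2k/N$. Sampling with replacement cannot decrease the expectation of a continuous convex function of the sum (Theorem~4 of Ref.~\cite{hoeffding}). Using $e^c\le1+(e-1)c$ on $[0,1]$, we find
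\[
\mathbb E\,e^X\le\big[1+(e-1)\,2k/N\big]^k\le e^{4k^2/N}.
\]
By Markov's inequality, $X>4k^2/N+2\ln N$ with probability at most $N^{-2}$. There are $T^2\le N^2/4$ gates, so with probability at least $3/4$ this happens for none of them. Equation~(\ref{eq:gamma}) gives $\|G_{JK}-I\|_F^2\le16X$, and Eq.~(\ref{eq:small}) follows. \hfill$\square$

\medskip
\noindent\textbf{Proof of Lemma 2.}
Put $E=G-I$, so that $\|E\|\le2$ and $\|E\|_F^2\le96\ell$. View $E$ as an $s\times s$ array of $\ell\times\ell$ blocks, indexed from $0$ to $s-1$.

\emph{Flattening.} Let $\mathsf H$ be the $s\times s$ Walsh--Hadamard unitary, with entries $h_{ij}/\sqrt s$ and $h_{ij}=\pm1$. Take $2s$ independent Haar-random matrices $Y_a,Y'_b\in\mathrm U(\ell)$, and set
\[
Q=(\mathsf H\otimes I_\ell)\bigoplus_aY_a,\qquad Q'=(\mathsf H\otimes I_\ell)\bigoplus_bY'_b,\qquad F=QEQ'^\dagger.
\]
We claim that, with probability at least $3/4$,
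\begin{equation}
\|F_{ij}\|\le80/s\quad\text{for all }i,j.
\label{eq:flat}
\end{equation}
For unit vectors $x,y\in\mathbb C^\ell$, we have $s\,x^\dagger F_{ij}y=\xi^\dagger E\zeta$. Here the blocks $\xi_a=h_{ia}Y_a^\dagger x$ and $\zeta_b=h_{jb}Y_b'^\dagger y$ are independent uniform unit vectors.

A coordinate of a uniform unit vector in $\mathbb R^{2\ell}$ has vanishing odd moments. Its moment of order $2p$ is
\[
\frac{(2p-1)!!}{2\ell(2\ell+2)\cdots(2\ell+2p-2)}\le\frac{(2p-1)!!}{(2\ell)^p}.
\]
Consequently $\mathbb E\exp(\mathrm{Re}\,\xi^\dagger z)\le\exp(\|z\|^2/4\ell)$ for every $z\in\mathbb C^{s\ell}$, and likewise for $\zeta$. The right side equals the same expectation for a circular complex Gaussian vector of covariance $I/\ell$. We can therefore replace first $\xi$ and then $\zeta$ by independent Gaussian vectors $f$ and $f'$ of this kind. If $\sigma_p\le2$ are the singular values of $E$, this gives
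\[
\mathbb E\exp\Big(\frac\ell2\,\mathrm{Re}\,\xi^\dagger E\zeta\Big)
\le\mathbb E\exp\Big(\frac\ell2\,\mathrm{Re}\,f^\dagger Ef'\Big)
=\mathbb E\exp\Big(\frac\ell{16}\|Ef'\|^2\Big)
=\prod_p\Big(1-\frac{\sigma_p^2}{16}\Big)^{-1}
\le e^{\|E\|_F^2/12}\le e^{8\ell}.
\]
We used $-\ln(1-z)\le4z/3$ for $0\le z\le1/4$. Hence $\mathrm{Re}\,\xi^\dagger E\zeta\ge40$ with probability at most $e^{-12\ell}$.

By the usual volume argument, the unit sphere of $\mathbb C^\ell$ has a $1/4$-net of at most $9^{2\ell}$ points. The norm of $F_{ij}$ is at most twice the maximum of $\mathrm{Re}\,x^\dagger F_{ij}y$ over pairs of net points. Equation~(\ref{eq:flat}) therefore fails with probability at most $s^29^{4\ell}e^{-12\ell}\le(4\cdot9^4e^{-12})^\ell<1/4$. Fix matrices $Y_a,Y'_b$ for which it holds.

\emph{One pass.} Put $\varphi=\pi/258$, $\alpha=1/\sin\varphi$ and $\beta=\alpha-1$. Then $\beta>258/\pi-1>80$, so each $X_{ij}=sF_{ij}/\beta$ is a contraction. It has the unitary dilation
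\[
\widehat X_{ij}=\begin{pmatrix}X_{ij}&\sqrt{I-X_{ij}X_{ij}^\dagger}\\ \sqrt{I-X_{ij}^\dagger X_{ij}}&-X_{ij}^\dagger\end{pmatrix}\in\mathrm U(2\ell).
\]
Round $w_0$ up to a power of two. Use $2s^2w_0$ lines with binary addresses $(c,i,j,p)$, where $c\in\{0,1\}$, $0\le i,j<s$ and $0\le p<w_0$. For fixed $(c,i,j)$, the $w_0$ consecutive lines form a cell that holds a copy of the assumed layout. The cell can realize $\widehat X_{ij}$, or an $\ell\times\ell$ unitary on its first $\ell$ signal lines. Group $j$ of the input enters on those lines in the cell $(0,0,j)$. A $2\times2$ operation on one address bit is a single layer, so applying $\mathsf H$ to the index $i$ or $j$ takes $\log s$ layers.

Define a unitary $C$ by the following sequence, in which steps 2 to 6 act only on the lines with $c=1$.
\begin{enumerate}
\item Rotate the bit $c$ by an angle $\chi$ with $\cos^2\chi=1/\alpha$.
\item Apply $Y'_j$ in the cell $(1,0,j)$ for every $j$, and then apply $\mathsf H$ to the index $j$.
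\item Apply $\mathsf H$ to the index $i$.
\item Apply $\widehat X_{ij}$ in every cell $(1,i,j)$.
\item Apply $\mathsf H$ to the index $j$, and then exchange the indices $i$ and $j$ with a Bene\v s network.
\item Apply $\mathsf H$ to the index $j$, and then apply $Y_j^\dagger$ in the cell $(1,0,j)$ for every $j$.
\item Undo the rotation of step 1.
\end{enumerate}
Follow an input $x$ through the branch $c=1$, omitting the factor $\sin\chi$. Step 2 produces $z=Q'x$. Step 3 places $z_j/\sqrt s$ in every cell $(1,i,j)$. After steps 4 and 5, the first $\ell$ signal lines of the cell $(1,0,i)$ hold
\[
\frac1s\sum_jX_{ij}z_j=\frac{(Fz)_i}\beta.
\]
Step 6 applies $Q^\dagger$ to these lines without mixing them with any others, which gives $Q^\dagger FQ'x/\beta=Ex/\beta$. Steps 1 and 7 form a linear combination of the two branches~\cite{childs}. If $\Pi$ projects onto the $s\ell$ input lines, then on those lines
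\begin{equation}
\Pi C\Pi=\cos^2\chi\;I+\sin^2\chi\;\frac E\beta=\frac{I+E}\alpha=G\sin\varphi.
\label{eq:block}
\end{equation}
The depth of $C$ is $3d_0+O(\log(sw_0))$.

\emph{Removing the attenuation.} We use oblivious amplitude amplification~\cite{bccks}, and include the short argument. Let $R=2\Pi-I$, which is one layer of phases. For a unit input $x$, Eq.~(\ref{eq:block}) and its adjoint give
\[
Cx=\sin\varphi\;Gx+\cos\varphi\;y,\qquad C^\dagger Gx=\sin\varphi\;x+\cos\varphi\;y',
\]
where $y$ and $y'$ are unit vectors with $\Pi y=\Pi y'=0$. It follows that $Cy'=\cos\varphi\;Gx-\sin\varphi\;y$.

In the real plane spanned by $y$ and $Gx$, the operator $-R$ is therefore the reflection that fixes $y$, and $CRC^\dagger$ is the reflection that fixes $Cx$. Their product rotates the plane by $2\varphi$ from $y$ towards $Gx$. Since $129\varphi=\pi/2$,
\[
(-CRC^\dagger R)^{64}\,Cx=Gx.
\]
This takes 129 passes through $C$ or its mirror image. The strides and pairs do not depend on $G$. \hfill$\square$

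\medskip
\noindent\textbf{Completion of the upper bound.}
Padding $U$ with an identity block makes $N$ a power of two and changes only the constants. The case $r=1$ was proved in the main text. Assume that the layouts exist for some $r$, and let $N$ be large.

Choose a power of two $\ell$ with $\log^2N\le\ell<2\log^2N$, and put $\Delta_0=\sqrt{2\ell\log^{(r)}(2\ell)}$, so that $\Delta_0\ge\log N$. By induction, one layout with $d_0=O(\Delta_0)$ and $w_0=O(\ell^2/\Delta_0)$ realizes all of $\mathrm U(2\ell)$. Equation~(\ref{eq:round}) becomes
\[
D=O(N\Delta_0/k),\qquad M=O(Nk/\Delta_0).
\]
As $k$ runs over the powers of two between $\ell$ and $\sqrt{N\ell}$, the quantity $N\Delta_0/k$ covers, to within a factor of two, the interval
\[
\Big[\sqrt{2N\log^{(r)}(2\ell)},\ N\Delta_0/\ell\Big].
\]
Because $\log(2\ell)\le2+2\log\log N$, the left endpoint is $O\big(\sqrt{N\log^{(r+1)}N}\big)$. The right endpoint is at least $N/\sqrt\ell$, which exceeds $\sqrt{N\log N}$ for large $N$. The case $r=1$ covers the remaining values of $\Delta$, and the induction is complete.

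The proof also gives a method for finding the settings. Each random choice succeeds with probability at least $3/4$, and success can be checked by computing matrix norms. The other steps are standard matrix factorizations and Bene\v s routing. \hfill$\square$

\medskip
\noindent\textbf{The lower bound.}
This is the usual dimension count. Suppose that $n_c$ of the matrices $g_t$ are programmable in the whole cascade, so that $n_c\le DM$. The signal block of the transfer matrix is a smooth function on $\mathrm U(2)^{n_c}$, a compact manifold of dimension $4n_c$. If $4n_c<N^2$, its image has zero $N^2$-dimensional Hausdorff measure and cannot contain $\mathrm U(N)$. There are only countably many choices of delays and pulse positions. Almost every $U$ therefore requires $n_c\ge N^2/4$, even if these choices are made separately for each target. \hfill$\square$

\medskip
\noindent\textbf{Few occupied inputs.}
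The transformation of $n$ occupied inputs is an $m\times n$ isometry $W$. Pad it with zero rows so that $m/n$ is a power of two, at least 2. Factor its upper and lower halves as $W_1\Theta_1$ and $W_2\Theta_2$, where $W_1$ and $W_2$ are $(m/2)\times n$ isometries. Stacking $\Theta_1$ on $\Theta_2$ gives a $2n\times n$ isometry, which extends to a matrix in $\mathrm U(2n)$. Repeating the procedure on $W_1$ and $W_2$, as in tall-skinny QR factorization~\cite{demmel}, gives a binary tree of $m/n-1$ such unitaries with $\log(m/n)$ levels. Each is realized in depth $O(\sqrt{n\log n})$ with $O(n^2)$ couplers, and the bounds in the main text follow. \hfill$\square$

\twocolumngrid
\end{document}
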